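# A short proof of boundary regularity for the Monge-Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Trudinger–Wang global $C^{2,\alpha}$ estimate for the Dirichlet problem of the Monge-Ampère equation with Hölder continuous right hand side. The main step, quadratic growth of the solution at the boundary, is obtained by comparing the solution with an affine translate of itself. This step needs only convexity and the comparison principle.

## §1. Introduction

The Schauder theory of the Monge-Ampère equation
$$\det D^2u=f \tag{1.1}$$
in a domain $\Omega\subset\mathbb R^n$, $n\ge2$, goes back to Caffarelli [2, 3]. He showed that strictly convex solutions are $C^{2,\alpha}$ in the interior when $f$ is positive and of class $C^\alpha$. Under the Dirichlet condition
$$u=\varphi\quad\text{on }\partial\Omega, \tag{1.2}$$
estimates up to the boundary for smooth data are due to Ivochkina [9], Caffarelli, Nirenberg and Spruck [4], and Krylov [11]. These estimates involve derivatives of $f$. The global counterpart of Caffarelli's result is the following theorem of Trudinger and Wang [17, Theorem 1.1], which we reprove here.

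**Theorem 1.1.** *Suppose that $\Omega$ is bounded and uniformly convex, $\partial\Omega\in C^3$, $\varphi\in C^3(\overline\Omega)$, and $f\in C^\alpha(\overline\Omega)$, where $0<\alpha<1$ and $\inf f>0$. If $u\in C^0(\overline\Omega)$ is a convex Aleksandrov solution of (1.1), (1.2), then $u\in C^{2,\alpha}(\overline\Omega)$ and*
$$\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C, \tag{1.3}$$
*with $C$ depending only on $n$, $\alpha$, $\inf f$, $\|f\|_{C^\alpha(\overline\Omega)}$, $\Omega$ and $\varphi$.*

Examples of Wang [18] show that $C^3$ cannot be replaced by $C^{2,1}$, for either $\partial\Omega$ or $\varphi$.

The difficulty in Theorem 1.1 is to show that $u$ separates quadratically from its tangent planes at boundary points. We state this separately, since it requires less of $f$.

**Theorem 1.2.** *Let $\Omega$ and $\varphi$ be as in Theorem 1.1, and let $u\in C^2(\overline\Omega)$ be a convex solution of (1.1), (1.2). Suppose that $0<\lambda\le f\le\Lambda$ and that, for some $\alpha\in(0,1]$,*
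$$|f(x)-f(y)|\le H|x-y|^\alpha\qquad\text{for } x\in\Omega,\ y\in\partial\Omega. \tag{1.4}$$
*Then for all $x\in\overline\Omega$ and $y\in\partial\Omega$,*
$$C^{-1}|x-y|^2\le u(x)-u(y)-Du(y)\cdot(x-y)\le C|x-y|^2, \tag{1.5}$$
*with $C$ depending only on $n,\alpha,\lambda,\Lambda,H,\Omega$ and $\varphi$.*

We know of two earlier routes to (1.5).

Trudinger and Wang [17] solve a sequence of Dirichlet problems in which $f$ is smoothed in thin boundary layers. They control these solutions by Pogorelov estimates, by two successive iterations for the mixed derivatives, and by the logarithmic modulus of continuity of [4]. A perturbation argument then completes the proof.

Savin [15] first proves a localization theorem for boundary sections, by compactness in a class of solutions with discontinuous boundary values. He combines it with a Pogorelov estimate in half domains and an approximation argument. His results hold under pointwise hypotheses, and we do not recover that generality.

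Recently Theorem 1.1 has been extended to Monge-Ampère type equations by Jiang, Liu, Lu and Sun [10], who build on Savin's localization argument. Analogues have been obtained for Hessian equations by Lyu [12, 13], and for the complex equation by Huang and Zhang [8]. The arguments of [8, 12] pass through integral estimates and auxiliary equations.

Our proof of Theorem 1.2 works with $u$ alone. It has no auxiliary Dirichlet problems, Pogorelov estimates or compactness arguments, and the equation is never differentiated.

The idea is as follows. Let $m=m(t)$ be, roughly, the largest tangential derivative of $v=u-\varphi$ within distance $t$ of $\partial\Omega$. In a cap of height $t$, we compare $u$ with its translate by a length $\tau$ along the boundary. The increment of $v$ is almost zero on $\partial\Omega$ and at most $\tau m$ on the top of the cap, so we expect it to be at most $\tau m/2$ at half height. If the oscillation of $f$ in the cap is less than $\theta^2$, the error in this statement is $O(\theta^2m^2)$. By convexity, the difference quotient bounds the derivative up to an error $O(\tau)$. The choice $\tau=\theta m$ balances the two errors and gives
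$$m(t/2)\le\tfrac12(1+C\theta)\,m(t).$$
As $\theta$ can be taken to be a power of $t$, it follows that $m(t)\le Ct$. This is the mixed derivative estimate, and (1.5) follows from it.

Several ingredients are borrowed.

- The comparison is a finite difference form of the mixed derivative estimate of [4]. The use of differences in the maximum principle to obtain Schauder estimates goes back to Brandt [1].
- The use of the solution minus a strict subsolution as a barrier comes from Guan and Spruck [6].
- From [17] we take the plan of propagating a mixed derivative bound to smaller scales, the control of sections by such a bound, and the interpolation in tangential directions. See Lemmas 2.2, 2.3 and 3.4 there.

What appears to be new is Lemma 3.3 below, in which a step length adapted to $m(t)$ yields a closed recursion for the solution itself.

Section 2 contains some known preliminary estimates, with proofs. Theorem 1.2 is proved in Section 3. In Section 4 we deduce Theorem 1.1 from Caffarelli's interior estimate and the theory of uniformly elliptic equations, on which [17] also relies.

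## §2. Preliminary estimates

In this section and the next we assume the hypotheses of Theorem 1.2. We use the comparison principle in the following form [7, Chapter 1]. If $w_1,w_2$ are convex and continuous on the closure of a bounded convex domain $G$, with $\det D^2w_1\ge\det D^2w_2$ in $G$ and $w_1\le w_2$ on $\partial G$, then $w_1\le w_2$ in $G$.

Write $\Omega=\{\psi<0\}$, where $\psi$ is a uniformly convex $C^3$ defining function on a neighbourhood of $\overline\Omega$. The letters $c,C$ denote positive constants depending only on the data listed in Theorem 1.2. The domain and $\varphi$ enter only through $\operatorname{diam}\Omega$, lower bounds for $D^2\psi$ and for $|D\psi|$ on $\partial\Omega$, the $C^3$ norms of $\psi$ and $\varphi$, and a modulus of continuity for their third derivatives. The constant $t_0\in(0,1)$ has the same dependence, and will be decreased finitely many times.

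Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, let $\nu$ be the inner unit normal, and put
$$N_t=\{x\in\overline\Omega:\ d(x)\le t\}.$$
Then $\|d\|_{C^3(N_{t_0})}\le C$. Each $x\in N_{t_0}$ has a unique representation $x=y+d(x)\nu(y)$ with $y\in\partial\Omega$, and $Dd(x)=\nu(y)$; see [5, §14.6].

Set $v=u-\varphi$. For large $C$, the function $\varphi+C\psi$ is a convex subsolution, so $v\ge C\psi$. Also $v+C\psi$ is convex and vanishes on $\partial\Omega$, so $v\le -C\psi$. These inequalities bound $Du$ on $\partial\Omega$, and hence in $\Omega$ by convexity. Thus
$$|v|\le Cd,\qquad |Du|+|Dv|\le C,\qquad D^2v\ge-CI\qquad\text{in }\overline\Omega. \tag{2.1}$$

To *normalize* at a boundary point, we move it to the origin by a rigid motion with $\nu(0)=e_n$, and subtract the tangent plane of $u$ there from both $u$ and $\varphi$. This leaves $v$ unchanged, keeps $\|\varphi\|_{C^3}\le C$, and gives
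$$u\ge0,\qquad u(0)=0,\qquad Du(0)=0. \tag{2.2}$$
Near the origin $\partial\Omega$ is a graph $x_n=\rho(x')$, where $x'=(x_1,\dots,x_{n-1})$ and
$$c|x'|^2\le\rho(x')\le C|x'|^2.$$
We have $d(x)\le x_n$ and $|x|^2\le Cx_n$ in $\Omega$. Hence the convex cap $G_t=\Omega\cap\{x_n<t\}$ satisfies
$$G_t\subset N_t\cap B_{C\sqrt t}(0). \tag{2.3}$$

The next two lemmas hold after normalizing at any boundary point.

**Lemma 2.1.** *For every $h>0$, the section $S_h=\{x\in\Omega: u(x)<h\}$ satisfies $|S_h|\le Ch^{n/2}$.*

*Proof.* By John's lemma there is an ellipsoid $E\subset \overline{S_h}$ with $|S_h|\le n^n|E|$. Let $P$ be the convex quadratic polynomial with $\det D^2P=\lambda$ and $P=h$ on $\partial E$. By comparison, $0\le u\le P$ in $E$. At the centre of $E$ this reads $0\le h-c|E|^{2/n}$. $\square$

The following lemma is due to Wang [18]. The proof follows [15, Proposition 3.2]; see also [10, §2].

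**Lemma 2.2.** *There is a constant $r_0>0$, depending only on the data, such that*
$$c|x|^2\le u(x)\le C|x|^2\qquad\text{on }\partial\Omega\cap B_{r_0}(0). \tag{2.4}$$

*Proof.* The function $g(x')=u(x',\rho(x'))=\varphi(x',\rho(x'))$ is nonnegative, vanishes at $0$, and has bounded $C^3$ norm. This gives the upper bound. For the lower bound it suffices to show that $D^2g(0)\ge cI$. After a rotation, we need only bound $\kappa=\frac12g_{11}(0)$ from below.

By Taylor's formula, for small $r>0$,
$$|g(\pm re_1)-\kappa r^2\mp\kappa' r^3|\le\omega(r)r^3,$$
where $\kappa'=\frac16g_{111}(0)$. Here $\omega>0$ depends only on the data, and $\omega(r)\to0$ as $r\to0$.

Suppose that $\kappa\le\omega(r)r$. Then $g\ge0$ forces $|\kappa'|\le2\omega(r)$, so that
$$g(\pm re_1)\le h:=4\omega(r)r^3.$$
Thus $u\le h$ at the $n+1$ boundary points lying over $0$, $\pm re_1$ and $c\sqrt h\,e_i$, $2\le i\le n-1$. By convexity, $u\le h$ on the simplex which they span. Its volume is
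$$\frac1{n!}\,r\,[\rho(re_1)+\rho(-re_1)]\,(c\sqrt h)^{n-2}\ \ge\ c\,r^3h^{(n-2)/2}.$$
Lemma 2.1 gives $r^3\le Ch$, that is, $1\le C\omega(r)$. We fix $r$ so small that this is false, and conclude that $\kappa>\omega(r)r$. $\square$

## §3. Tangential derivative estimates near the boundary

For $0<t\le t_0$ define
$$\mu(t)=\sup\{\partial_\xi v(x):\ x\in N_t,\ |\xi|=1,\ \xi\cdot Dd(x)=0\},\qquad m(t)=\mu(t)+t.$$
Both functions are nonnegative and nondecreasing, and they do not depend on the point of normalization. Note that the derivatives in this definition vanish when $x\in\partial\Omega$. Our aim is to prove that $m(t)\le Ct$. We begin with a weaker bound.

**Lemma 3.1.** *For $0<t\le t_0$ we have $m(t)\le C\sqrt t$.*

*Proof.* Let $x\in N_t\cap\Omega$, and let $\xi\perp Dd(x)$ be a unit vector. Normalize at the nearest boundary point, so that $x=se_n$ with $0<s\le t$, and $\xi\perp e_n$. For $\sigma=c\sqrt s$ we have $x+\sigma\xi\in\Omega$ and $d(x+\sigma\xi)\le s$. By (2.1),
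$$\sigma\,\partial_\xi v(x)\le v(x+\sigma\xi)-v(x)+C\sigma^2\le Cs.$$
Hence $\partial_\xi v(x)\le C\sqrt t$. $\square$

Next we show that $m(t)$ controls the solution in the cap $G_t$.

**Lemma 3.2.** *Normalize at any boundary point. Let $0<t\le t_0$ and $m=m(t)$. Then*
$$c|x|^2-Cm^2\le u(x)\le C|x|^2+Cm^2\qquad\text{in }\overline{G_t}. \tag{3.1}$$

*Proof.* For fixed $s\in[0,t]$, consider the following function of $y\in\partial\Omega$:
$$u(y+s\nu(y))-u(y)=v(y+s\nu(y))+\big[\varphi(y+s\nu(y))-\varphi(y)\big].$$
If $\xi$ is a unit tangent vector at $y$, then $\xi+s\partial_\xi\nu$ is bounded and orthogonal to $\nu(y)=Dd(y+s\nu(y))$. So the first term on the right has tangential gradient at most $C\mu(t)$. The bracket has tangential gradient at most $Cs$.

Now let $x\in\overline{G_t}$ and write $x=y+s\nu(y)$ with $s=d(x)\le t$. By (2.3), $|y|\le C\sqrt t<r_0$. Integrating along $\partial\Omega$ from $0$ to $y$, we find
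$$|u(x)-u(y)-u(se_n)|\le Cm|y|.$$
By (2.4), Cauchy's inequality and $|x-y|\le t\le m$, it follows that
$$c|x|^2-Cm^2\le u(x)-u(se_n)\le C|x|^2+Cm^2.$$
Since $0\le u(se_n)\le u(te_n)$, this proves the lower bound in (3.1). It also reduces the upper bound to
$$u(te_n)\le Cm^2. \tag{3.2}$$

For $i<n$ we have $\varphi_i(0)=u_i(0)=0$, so $|u_i(te_n)|\le\mu(t)+Ct\le Cm$. By convexity, $u\ge u(te_n)-Cm|x'|$ on the top of the cap. Averaging this with the lower bound in (3.1), we obtain
$$u(x)\ge\tfrac12u(te_n)+c|x'|^2-Cm^2\qquad\text{on }\overline\Omega\cap\{x_n=t\}. \tag{3.3}$$

Fix $a>0$ such that the lower bounds in (2.4), (3.1) and (3.3) hold with $c=2a$, and put
$$q(x)=a|x'|^2+bx_n^2,\qquad b=\Lambda a^{1-n},\qquad\text{so that }\ \det D^2q=2^n\Lambda. \tag{3.4}$$
On $\partial G_t\cap\partial\Omega$ we have $x_n\le C|x'|^2$. Therefore, if $t_0$ is small,
$$q+tx_n\le a|x'|^2+(b+1)tx_n\le2a|x'|^2\le u$$
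there. On the top of the cap, $q+tx_n=a|x'|^2+(b+1)t^2$. If (3.2) failed for a sufficiently large $C$, then (3.3) would give $q+tx_n\le u$ on the top as well. By comparison, $q+tx_n\le u$ in $G_t$. Hence $u_n(0)\ge t$, contrary to (2.2). $\square$

With $q$ as in (3.4), the lower bound in (3.1) and $t\le m$ also give
$$u-q\ge a|x|^2-Cm^2\qquad\text{in }\overline{G_t}. \tag{3.5}$$

We come to the main lemma. It is the only place in the proof of Theorem 1.2 where (1.4) is used.

**Lemma 3.3.** *Let $\gamma=\alpha/5$. For $0<t\le t_0$,*
$$m(t/2)\le\tfrac12(1+Ct^\gamma)\,m(t). \tag{3.6}$$

*Proof.* We will show that if $d(x_0)=t/2$ and $\xi\perp Dd(x_0)$ is a unit vector, then
$$\partial_\xi v(x_0)\le\tfrac12\mu(t)+Ct^\gamma m(t). \tag{3.7}$$
The right hand side is nondecreasing in $t$. Applying (3.7) at all smaller values of $t$, we see that it bounds $\mu(t/2)$. Adding $t/2$ then gives (3.6).

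Normalize so that $x_0=\frac t2e_n$ and $\xi=e_1$. Write $\mu=\mu(t)$, $m=m(t)$, and
$$\theta=t^\gamma,\qquad \tau=\theta m,\qquad R(x)=\tau|x|^2+\tau^2.$$
By Lemma 3.1, $t^2\le\tau\le C\theta\sqrt t$. Since $\gamma<\frac12$ and $2\gamma<\alpha/2$, both $\tau/\theta^2$ and $t^{\alpha/2}/\theta^2$ are as small as we wish when $t_0$ is small.

*Step 1. The translation.* Let $p=D(\partial_1d)(0)$. As $\partial_1d=0$ on the $x_n$-axis, we have $p_n=0$. Define
$$T(x)=e_1-(p\cdot x)e_n,\qquad A(x)=x+\tau T(x).$$
Then $A$ is affine, $\det DA=1$, and $A(x_0)=x_0+\tau e_1$. In $\overline{G_t}$ we have $\partial_1d=p\cdot x+O(|x|^2)$ and $\partial_nd=1+O(|x|)$. Hence
$$|T\cdot Dd|\le C|x|^2,\qquad |T|\le1+C|x|^2\qquad\text{in }\overline{G_t}. \tag{3.8}$$

We work in the convex domain
$$G=G_t\cap A^{-1}(G_t).$$
It contains $x_0$, because $\rho(\tau e_1)\le C\theta^2t<t/2$.

For $x\in\overline G$, the segment from $x$ to $A(x)$ lies in $\overline{G_t}\subset N_t$. At each of its points $z$, (3.8) gives
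$$|T(x)\cdot Dd(z)|\le C(|x|^2+\tau).$$
Splitting $T(x)$ into components parallel and orthogonal to $Dd(z)$, and using $|Dv|\le C$, we also get
$$T(x)\cdot Dv(z)\le\mu+C(|x|^2+\tau).$$
Integration along the segment yields
$$|d(A(x))-d(x)|\le CR(x),\qquad v(A(x))-v(x)\le\tau\mu+CR(x). \tag{3.9}$$

*Step 2. The increment on $\partial G$.* We claim that
$$v(A(x))-v(x)\le\tau\mu\,\frac{x_n}t+CR(x)\qquad\text{on }\partial G. \tag{3.10}$$
If $x\in\partial G$, then one of the points $x$, $A(x)$ lies on $\partial G_t$.

If that point is on $\partial\Omega$, the first inequality in (3.9) gives $d(x)+d(A(x))\le CR(x)$. Then (3.10) follows from $|v|\le Cd$.

Otherwise that point is on $\{x_n=t\}$. Then $t-x_n\le C\tau|x|\le C\tau\sqrt t$, so by Lemma 3.1,
$$\tau\mu\Big(1-\frac{x_n}t\Big)\le C\tau^2\frac{\mu}{\sqrt t}\le C\tau^2.$$
In this case (3.10) follows from the second inequality in (3.9).

Next, let $\ell_0$ be the first order Taylor polynomial of the $C^2$ function $T\cdot D\varphi$ at $x_0$. Since $|x-x_0|^2\le2|x|^2+\tau$, we have
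$$\varphi(A(x))-\varphi(x)\le\tau\ell_0(x)+CR(x)\qquad\text{in }\overline G.$$
Put $\ell=\ell_0+\mu x_n/t$. This is an affine function, with
$$\ell(x_0)=\varphi_1(x_0)+\tfrac12\mu. \tag{3.11}$$
Adding the inequality for $\varphi$ to (3.10), we get
$$u\circ A-u\le\tau\ell+C\tau|x|^2+C\tau^2\qquad\text{on }\partial G.$$
By (3.5), $\theta^2(u-q)\ge a\theta^2|x|^2-C\tau^2$. As $\tau/\theta^2$ is small, we conclude that
$$u\circ A+\theta^2q\ \le\ (1+\theta^2)u+\tau\ell+C\tau^2\qquad\text{on }\partial G. \tag{3.12}$$

*Step 3. Comparison.* Denote the left and right sides of (3.12) by $w_1$ and $w_2$. Both are convex. By (1.4) and (2.3),
$$\operatorname{osc}_{G_t}f^{1/n}\le Ct^{\alpha/2}\le\theta^2\Lambda^{1/n}.$$
Minkowski's determinant inequality, together with $\det DA=1$ and (3.4), therefore gives
$$(\det D^2w_1)^{1/n}\ge(f\circ A)^{1/n}+2\theta^2\Lambda^{1/n}\ge(1+\theta^2)f^{1/n}=(\det D^2w_2)^{1/n}$$
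in $G$. Hence (3.12) holds throughout $G$.

We evaluate it at $x_0$, where $q\ge0$ and, by Lemma 3.2, $\theta^2u(x_0)\le C\theta^2m^2=C\tau^2$. By the convexity of $u$,
$$\tau u_1(x_0)\le u(x_0+\tau e_1)-u(x_0)\le\tau\ell(x_0)+C\tau^2.$$
In view of (3.11), this says that $v_1(x_0)\le\frac12\mu+C\tau$, which is (3.7). $\square$

*Proof of Theorem 1.2.* Let $t_k=2^{-k}t_0$. By Lemma 3.3,
$$\frac{m(t_k)}{t_k}\le\frac{m(t_0)}{t_0}\prod_{j=0}^\infty(1+Ct_j^\gamma)\le C.$$
Since $m$ is nondecreasing,
$$m(t)\le Ct\qquad\text{for }0<t\le t_0. \tag{3.13}$$

Normalize at the point $y$ in (1.5), and let $x\in\Omega$. If $x_n\le t_0$, then Lemma 3.2 with $t=x_n$ gives $u(x)\le C|x|^2$. If $x_n>t_0$, the same inequality follows from $u\le C$. This is the upper bound in (1.5).

For the lower bound, let $h=2u(x)$. Then $0<h\le C$, the positivity coming from (2.2) and $D^2u>0$. By the upper bound, $S_h$ contains $\Omega\cap B_{c\sqrt h}(0)$. Hence it contains a ball of radius $c\sqrt h$, for a smaller $c$, whose centre $z$ satisfies $|z|\le C\sqrt h$. Being convex, $S_h$ contains the convex hull of this ball and $x$. So by Lemma 2.1,
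$$c\,h^{(n-1)/2}|x-z|\le|S_h|\le Ch^{n/2}.$$
Thus $|x|\le C\sqrt h$, that is, $u(x)\ge c|x|^2$. By continuity, both bounds extend to $\overline\Omega$. $\square$

## §4. Global second derivative estimates

The passage from Theorem 1.2 to Theorem 1.1 is along standard lines. We use the following four results.

**(I)** *Interior estimate* (Caffarelli [2, 3]). Let $S$ be a convex domain with $B_{1/K}(0)\subset S\subset B_K(0)$. Let $w\in C^2(\overline S)$ be convex, with $\det D^2w=g$ in $S$ and $w=0$ on $\partial S$. If $g\ge1/K$ and $\|g\|_{C^\alpha(\overline S)}\le K$, then $|D^2w(0)|\le C(n,\alpha,K)$.

**(II)** *Uniformly elliptic Bellman equations* (Safonov [14]; see also [16]). Let $\mathcal B$ be a set of symmetric matrices with eigenvalues in $[1/K,K]$. There is $\beta_0(n,K)\in(0,1)$ such that the following holds for $0<\beta<\beta_0$. If $\partial\Omega\in C^{2,\beta}$ and $w\in C^{2,\beta}(\overline\Omega)$ satisfies
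$$\inf_{B\in\mathcal B}\operatorname{tr}(BD^2w)=g\ \text{ in }\Omega,\qquad w=\varphi\ \text{ on }\partial\Omega,$$
then
$$\|w\|_{C^{2,\beta}(\overline\Omega)}\le C\big(\|g\|_{C^\beta(\overline\Omega)}+\|\varphi\|_{C^{2,\beta}(\overline\Omega)}\big).$$
Here $C$ depends on $n,K,\beta$, $\operatorname{diam}\Omega$ and the $C^{2,\beta}$ bounds of $\partial\Omega$.

**(III)** *Linear Schauder estimate* [5, Theorems 3.7 and 6.6]. When $\mathcal B$ consists of a single matrix, the estimate in (II) holds for every $\beta\in(0,1)$.

**(IV)** *Solvability for smooth data* [4]. If $\Omega$ is uniformly convex, $\partial\Omega$, $\varphi$, $f$ are $C^\infty$, and $f>0$ on $\overline\Omega$, then (1.1), (1.2) has a convex solution in $C^\infty(\overline\Omega)$.

From now on the hypotheses of Theorem 1.1 are in force, and constants may depend on $\|f\|_{C^\alpha(\overline\Omega)}$.

**Lemma 4.1.** *If $u\in C^2(\overline\Omega)$, then $C^{-1}I\le D^2u\le CI$ in $\overline\Omega$.*

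*Proof.* For $z\in\overline\Omega$ write
$$V_z(x)=u(x)-u(z)-Du(z)\cdot(x-z).$$
Fix $z\in\Omega$ and let $\delta=d(z)$. We show that a section of height comparable to $\delta^2$ at $z$ lies inside $\Omega$ and is comparable to a ball of radius $\delta$.

For any $y\in\partial\Omega$, the function $g(s)=V_y(y+s(z-y))$ is convex on $[0,1]$, and $V_z(y)=g'(1)-g(1)$. By convexity and (1.5), for $0<s<1$,
$$(1-s)V_z(y)\ge sg(1)-g(s)\ge(cs-Cs^2)|z-y|^2.$$
Taking $s$ to be a small constant, we obtain $V_z\ge2c_0\delta^2$ on $\partial\Omega$ for some constant $c_0>0$. Hence
$$S=\{x\in\Omega:\ V_z(x)<c_0\delta^2\}$$
is compactly contained in $\Omega$.

Now let $y$ be a boundary point nearest to $z$. By (1.5), $0\le V_y\le C\delta^2$ in $B_\delta(z)$, so $|DV_y(z)|\le C\delta$ by convexity. Since
$$V_z(x)=V_y(x)-V_y(z)-DV_y(z)\cdot(x-z),$$
another use of (1.5) gives
$$c|x-z|^2-C\delta^2\le V_z(x)\le C|x-z|^2+C\delta^2\qquad\text{in }\Omega.$$
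The first inequality shows that $S\subset B_{C\delta}(z)$. The second, with convexity and $V_z(z)=0$, gives $V_z(x)\le C\delta|x-z|$ in $B_\delta(z)$. Hence $B_{c\delta}(z)\subset S$.

We may therefore apply (I) to
$$w(x)=\delta^{-2}V_z(z+\delta x)-c_0$$
in $\delta^{-1}(S-z)$, where $\det D^2w=f(z+\delta x)$. It gives $|D^2u(z)|\le C$. The lower bound for $D^2u$ then follows from (1.1). $\square$

*Proof of Theorem 1.1.* Suppose first that the data and $u$ are smooth up to the boundary. For a positive definite matrix $X$,
$$n(\det X)^{1/n}=\min\{\operatorname{tr}(BX):\ B>0,\ \det B=1\},$$
and the minimum is attained at $B=(\det X)^{1/n}X^{-1}$. By Lemma 4.1, $u$ thus solves an equation of the form (II), with $g=nf^{1/n}$ and $K\le C$. Consequently
$$\|u\|_{C^{2,\beta}(\overline\Omega)}\le C \tag{4.1}$$
for some $\beta\in(0,\alpha]$ depending only on the data.

To reach the exponent $\alpha$ we use the usual freezing of coefficients (compare [8, §2.2]). Let $M=[D^2u]_{C^\alpha(\overline\Omega)}$, which is finite. Fix $z\in\overline\Omega$ and $0<r<1$, and put
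$$X_0=D^2u(z),\qquad \mathcal Lw=\operatorname{tr}(X_0^{-1}D^2w),\qquad Q(X)=\operatorname{tr}(X_0^{-1}X)-\log\det X.$$
Then $\mathcal Lu=\log f+Q(D^2u)$. On the convex set $\{C^{-1}I\le X\le CI\}$ we have $|DQ(X)|\le C|X-X_0|$. By (4.1),
$$[\mathcal Lu]_{C^\alpha(\overline\Omega\cap B_{2r}(z))}\le Cr^\beta M+C.$$

Let $0\le\eta\le1$ be a cutoff function supported in $B_{2r}(z)$ and equal to $1$ in $B_r(z)$. By the last inequality and (4.1),
$$\|\mathcal L(\eta u)\|_{C^\alpha(\overline\Omega)}\le Cr^\beta M+C_r,$$
where $C_r$ may depend on $r$ but $C$ does not. Applying (III) to $\eta u$ in $\Omega$, with boundary values $\eta\varphi$, we get
$$[D^2u]_{C^\alpha(\overline\Omega\cap B_r(z))}\le Cr^\beta M+C_r.$$
The point $z$ is arbitrary, and pairs of points at distance at least $r$ contribute at most $C_r$ to $M$. Hence $M\le Cr^\beta M+C_r$. Choosing $r$ with $Cr^\beta\le\frac12$, we obtain (1.3) in the smooth case.

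In general, extend $\varphi$ and $f$ to a neighbourhood of $\overline\Omega$, and mollify $\psi$, $\varphi$ and $f$. We obtain smooth functions $\psi_k\to\psi$ and $\varphi_k\to\varphi$ in $C^3$, and $f_k\to f$ uniformly, with $f_k\ge\frac12\inf f$ and $\|f_k\|_{C^\alpha}\le C$. After subtracting small constants from $\psi_k$, we may assume that the smooth uniformly convex domains $\Omega_k=\{\psi_k<0\}$ contain $\Omega$.

Let $u_k$ be the solutions given by (IV) for these data. The quantities on which our constants depend, including the moduli of continuity of the third derivatives, are uniform in $k$. Hence $\|u_k\|_{C^{2,\alpha}(\overline{\Omega_k})}\le C$. A subsequence converges in $C^2(\overline\Omega)$ to a convex solution $\tilde u$ of (1.1) which satisfies (1.3). Since $|u_k-\varphi_k|\le C|\psi_k|$, as in the proof of (2.1), we have $\tilde u=\varphi$ on $\partial\Omega$. By the comparison principle for Aleksandrov solutions, $u=\tilde u$. $\square$

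*Remark 4.1.* The continuity of the third derivatives of $\partial\Omega$ and $\varphi$ enters the constants only through Lemma 2.2. Once (2.4) is known at every boundary point, the remaining estimates use only bounds for these derivatives.

*Remark 4.2.* In the second boundary value problem for the affine mean curvature equation, $\det D^2u$ is at first only known to be bounded above and below and to satisfy (1.4) with $\alpha=1$. Theorem 1.2 applies in that situation, and supplies the quadratic growth estimate used in the proof of [17, Lemma 7.3].
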